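\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Int}{Int}

\title[Splitting theorems for manifolds with boundary]{Short proofs of the splitting theorems for manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodzik, N\'emethi and Ranicki showed that an interior critical point of a Morse function can be traded for two boundary critical points if its level set connects it to the boundary. They deduced that cobordisms of manifolds with boundary decompose into left and right products. We give short, independent proofs of both theorems. The first comes from one explicit formula in a chart along an arc. The second needs no cancellation of handles and no study of the components of level sets, and it holds whenever each component of the cobordism meets the lateral boundary.
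\end{abstract}
\maketitle

\section{Introduction}

Morse theory on manifolds with boundary goes back to Braess \cite{Br}, Jankowski and Rubinsztein \cite{JR}, and Hajduk \cite{Haj}. In the version of Kronheimer and Mrowka \cite{KM} the gradient is tangent to the boundary, and a critical point on the boundary is either stable or unstable.

In this setting Borodzik, N\'emethi and Ranicki proved two splitting theorems. The first, \cite[Theorem 3.1]{BNR}, replaces an interior critical point by a stable and an unstable boundary critical point; they credit a related statement to \cite[Theorem 5]{Haj}. The second, \cite[Theorem 4.18]{BNR}, cuts a cobordism into left and right products, ordered by index. Borodzik and Powell \cite{BP} obtained embedded versions. Borodzik and Mielniczuk \cite{BM} reversed the splitting of a critical point, and Borodzik and Buczy\'nska \cite{BB} resolved it into generic bifurcations.

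In this paper we reprove both theorems, as Theorems~\ref{thm:point} and~\ref{thm:cob}, without using any result of \cite{BNR}. For the first we keep the plan of \cite{BNR}, which is to change the function near an arc in the critical level. The original argument puts the function into a cubic normal form along the arc, gluing several charts with the help of an auxiliary holomorphic map, and then estimates a cut-off region by region. Our normal form is linear in one coordinate, so that this coordinate is found by a division. A condition on the slope of the cut-off then excludes all interior critical points at once.

For the second theorem we take a different route. In \cite{BNR} it is deduced from the first, after cancelling handles and proving that each critical point can be joined to the boundary within its level; surfaces need a separate argument. We instead start from a function with no critical points at all, compose it with a fold along the boundary, and sort the resulting critical points. This works under a weaker hypothesis, and interior handles of top index are not needed.

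The ingredients of this second proof are classical. Expelling critical points is an old device for open manifolds \cite{Hi1}, and for manifolds with boundary it appears in Katz \cite[Lemma 3.2]{Ka}. The half-handle lemma and the sorting are Milnor's arguments \cite[Sections 3 and 4]{Mi2}, whose boundary versions are known; see \cite[Sections 2 and 4]{BNR} and the references there. We include their proofs. Arcs in a critical level are also used to fuse critical points; see \cite{Ta} and \cite[Section 5]{Go}.

The paper is arranged as follows. Section~\ref{s:half} constructs functions with only boundary critical points and relates them to half-handles. Section~\ref{s:split} proves Theorem~\ref{thm:point} and can be read directly after this introduction. Section~\ref{s:rear} proves Theorem~\ref{thm:cob} and does not use Section~\ref{s:split}.

\subsection{Notation and classical tools}

\begin{definition}
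Let $\Sigma_0,\Sigma_1$ be compact $n$-manifolds with non-empty boundaries $M_0,M_1$. A \emph{cobordism} $(\Omega,Y)$ between them is a compact $(n+1)$-manifold $\Omega$, with corners along $M_0\cup M_1$, such that $\p\Omega=\Sigma_0\cup Y\cup\Sigma_1$, $\Sigma_0\cap\Sigma_1=\emptyset$ and $Y\cap\Sigma_i=M_i$. It is a \emph{left product} if $\Omega\cong\Sigma_0\times[0,1]$ and a \emph{right product} if $\Omega\cong\Sigma_1\times[0,1]$, after smoothing corners.
\end{definition}

Orientations will play no role.

\begin{definition}\label{def:morse}
Given a metric on $\Omega$, a smooth function $F\colon\Omega\to[0,1]$ is \emph{Morse} if $F(\Sigma_i)=i$, its critical points are non-degenerate and lie off $\Sigma_0\cup\Sigma_1$, and $\nabla F$ is tangent to $Y$.
\end{definition}

The index of a critical point is that of the Hessian of $F$. At a critical point on $Y$ the linearization of $\nabla F$ is self-adjoint and preserves the tangent space of $Y$, so the normal to $Y$ is an eigenvector. The point is \emph{boundary stable} if its eigenvalue is negative, and \emph{boundary unstable} otherwise.

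Besides collars, flows and the ordinary Morse lemma \cite[Lemma 2.2]{Mi1}, we use three textbook facts.
\begin{itemize}
\item[(T1)] A compact cobordism between closed manifolds carries a Morse function to $[0,1]$ whose ends are the regular levels $0$ and $1$. A function on a compact manifold with no critical points on the boundary can be made Morse, with distinct critical values, by a $C^2$-small change supported in the interior \cite[Section 2]{Mi2}.
\item[(T2)] Compactly supported diffeomorphisms act transitively on a connected manifold without boundary \cite[Section 4]{Mi3}.
\item[(T3)] In an $m$-manifold without boundary, two properly embedded submanifolds with compact intersection and with dimensions summing to less than $m$ can be separated by a compactly supported isotopy. This is general position; see \cite[Chapters 3 and 8]{Hi2}.
\end{itemize}

\section{Boundary critical points and half-handles}\label{s:half}

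\subsection{Functions with only boundary critical points}

\begin{definition}\label{def:standard}
A smooth function $G\colon\Omega\to[0,1]$ with $G^{-1}(i)=\Sigma_i$ for $i=0,1$ is \emph{standard} if it has no critical points off $Y$, and the critical points of $G|_Y$ lie off $\p Y$, have distinct values, and have the following form. Around such a point $p$ there are coordinates $(v_-,v_+)\in\R^k\times\R^{n+1-k}$ in which
\begin{equation}\label{eq:model}
G=G(p)-|v_-|^2+|v_+|^2,\qquad \Omega=\{x\geqslant0\},
\end{equation}
where $x$ is one of the coordinates. The \emph{weight} $\lambda(p)$ is $k-\frac12$ if $x$ belongs to $v_-$ (the stable case), and $k$ if $x$ belongs to $v_+$ (the unstable case).
\end{definition}

Thus $p$ has index $\lceil\lambda(p)\rceil$ for $G$ and index $\lfloor\lambda(p)\rfloor$ for $G|_Y$.

A vector field $\xi$ is \emph{gradient-like} for $G$ if it is tangent to $Y$, equals $(-2v_-,2v_+)$ near each critical point, and satisfies $\xi G>0$ at all other points. Such fields exist by a partition of unity. Metrics $g$ with $g(\xi,\cdot)=dG$ exist locally and form a convex set, so they exist globally. A standard function is therefore Morse for a suitable metric.

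\begin{lemma}\label{lem:exist}
If every component of $\Omega$ meets $Y$, then $\Omega$ carries a standard function.
\end{lemma}

\begin{proof}
Fix a collar $Y\times[0,1)$ with $\p Y\times[0,1)\subset\Sigma_0\cup\Sigma_1$. The double $W=\Omega\cup_Y\Omega$ is a cobordism between closed manifolds; let $F$ be a Morse function on it as in (T1). Every component of $W$ meets $W\setminus\Omega$. Since $\dim W\geqslant2$, removing finitely many points disconnects no component. So by (T2) we can move the critical points into $W\setminus\Omega$ one at a time, keeping the others and $\p W$ fixed. After composing with a diffeomorphism, $F$ has no critical points in $\Omega$.

The restriction $f=F|_Y$ is regular along $\p Y$, because $Y$ is transverse to $\p W$. By (T1), a small change of $F$ away from $\p W$ makes $f$ Morse with distinct critical values, and creates no critical points of $F$ in $\Omega$.

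Choose a smooth $\tau\colon[0,1)\to[0,1)$ with $\tau(t)=t^2$ near $0$, $\tau(t)=t$ for $t\geqslant\frac12$, and $\tau'(t)>0$ for $t>0$. Put $G(w,t)=F(w,\tau(t))$ on the collar and $G=F$ on the rest of $\Omega$. Then $G$ has no critical points off $Y$, and $G|_Y=f$. Near a critical point $p$ of $f$, write $F(w,t)=f(w)+t\,e(w,t)$. Here $e(p,0)\neq0$, since $dF(p)\neq0$. Hence
\[
G=f(w)\pm x^2,\qquad\text{where } x=t\sqrt{|e(w,t^2)|},
\]
and the Morse lemma for $f$ gives \eqref{eq:model}.
\end{proof}

\subsection{Half-handles}

A \emph{half-handle} of index $k$ is $H=(D^k\times D^{n+1-k})\cap\{x\geqslant0\}$, where $x$ is one of the coordinates. It is a \emph{left} half-handle if $x$ belongs to the first factor, and a \emph{right} one otherwise. Put
\[
B=H\cap(\p D^k\times D^{n+1-k}),\qquad C=H\cap\{x=0\}.
\]
One attaches $H$ to a cobordism by an embedding $(B,B\cap C)\to(\Sigma_1,M_1)$. The face $C$ is added to $Y$, and the remaining face replaces $B$ in the top. A cobordism is \emph{given by} a sequence of attachments, possibly empty, if it arises in this way from $(\Sigma_0,M_0)\times[0,1]$, up to adding collars and rounding corners.

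\begin{lemma}\label{lem:handle}
Let $G$ be standard and let $a<b$ be regular values. If all critical points in $G^{-1}[a,b]$ have weight $k-\frac12$, then $G^{-1}[a,b]$ is given by left half-handles of index $k$ and is a left product. If they all have weight $k$, it is given by right half-handles of index $k$ and is a right product.
\end{lemma}

\begin{proof}
The flow of a gradient-like field $\xi$ trivializes each slab without critical points. So consider a single critical point $p$, shift $G$ so that $G(p)=0$, and take $\delta>0$ small. In the chart \eqref{eq:model} let
\[
H=\{|v_+|\leqslant\delta/2,\ \ |v_-|^2\leqslant\delta^2+|v_+|^2,\ \ x\geqslant0\}.
\]
Dividing $v_-$ by $(\delta^2+|v_+|^2)^{1/2}$ and $v_+$ by $\delta/2$ identifies $H$ with a half-handle of the required kind. It meets $\{G\leqslant-\delta^2\}$ in $B$ and $Y$ in $C$.

The field $\xi$ leaves $\Omega'=\{G\leqslant-\delta^2\}\cup H$ transversely through both faces of its top, and still does so when the corner between them is rounded. It is tangent to $Y$, and $\xi G$ has a positive lower bound on the rest of $\{G\leqslant\delta^2\}$. Its flow therefore identifies that rest with a collar on the top of $\Omega'$.

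A left half-handle is a ball glued on along a disk $B$ in its boundary, so attaching it does not change the diffeomorphism type. This proves the left product statement. The right product statement follows by turning the cobordism upside down, since passing to $1-G$ exchanges stable and unstable points.
\end{proof}

\section{Splitting an interior critical point}\label{s:split}

\begin{theorem}[{\cite[Theorem 3.1]{BNR}}]\label{thm:point}
Let $F$ be a Morse function on $(\Omega,Y)$ for a metric $g$. Suppose that its only critical point $z$ is interior and has index $k\in\{1,\dots,n\}$, and that the component $L$ of $F^{-1}(F(z))$ through $z$ meets $Y$. Then there is a smooth $G\colon\Omega\to[0,1]$ with the following properties.
\begin{itemize}
\item[(a)] $G=F$ near $\Sigma_0\cup\Sigma_1$.
\item[(b)] The $g$-gradient of $G$ is tangent to $Y$.
\item[(c)] The only critical points of $G$ are a boundary stable point $z^s$ and a boundary unstable point $z^u$, both non-degenerate of index $k$.
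\item[(d)] For some metric, $\nabla G$ is tangent to $Y$ and has exactly one trajectory from $z^s$ to $z^u$. This trajectory lies in $Y$.
\end{itemize}
\end{theorem}

\subsection{About the proof}

The function $y(1-x^2)$ on the half-plane $x\geqslant0$ has one critical point, the saddle $(1,0)$. We show that $F$ has this form, up to a quadratic form in the other variables, along an arc from $Y$ to $z$. We then add to $x^2$ a bump that lifts it above $1$ along the whole arc while keeping it increasing in $x$. The saddle disappears, and a minimum and a maximum appear on the $y$-axis.

Write $u=(u_-,u_+)\in\R^{k-1}\times\R^{n-k}$ and $Q(u)=-|u_-|^2+|u_+|^2$. When $n=1$ there is no variable $u$.

\begin{proposition}\label{prop:chart}
Under the hypotheses of Theorem~\ref{thm:point} there is a chart $(x,y,u)$ on an open set $U\subset F^{-1}(0,1)$, whose image is a neighbourhood of $[0,1]\times\{0\}\times\{0\}$ in $\{x\geqslant0\}$, such that $U\cap Y=\{x=0\}$, $z=(1,0,0)$, the field $\p_x$ is $g$-orthogonal to $Y$ along $Y$, and
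\begin{equation}\label{eq:normal}
F=F(z)+y(1-x^2)+Q(u).
\end{equation}
\end{proposition}

The proof is in Section~\ref{ss:chart}.

\subsection{Proof of Theorem~\ref{thm:point}, given the chart}

Choose $r\in(0,1)$ so that the chart contains the box
\[
P=\{0\leqslant x\leqslant1+r,\ |y|\leqslant r,\ |u|\leqslant2r\}.
\]
We need three smooth cut-off functions.
\begin{itemize}
\item $\beta(x)$ equals a constant $c>1$ near $0$, vanishes for $x\geqslant1+r$, and satisfies $-2x<\beta'(x)\leqslant0$ for $x>0$. It exists because $\int_0^{1+r}2x\,dx>1$.
\item $\phi(u)\in[0,1]$ equals $1$ for $|u|\leqslant r$ and $0$ for $|u|\geqslant2r$.
\item $\rho(s)=\exp(-s^2/(1-s^2))$ for $|s|<1$, and $\rho(s)=0$ otherwise.
\end{itemize}
Take $\e>0$ so small that
\begin{equation}\label{eq:eps}
2c\e<r^2,\qquad c\e\max|\nabla\phi|<2r,\qquad F(P)\subset(c\e,1-c\e).
\end{equation}
Put $G=F$ outside $P$, and on $U$ put
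\begin{equation}\label{eq:G}
G=F(z)+y\bigl(1-x^2-\beta(x)\rho(y/\e)\phi(u)\bigr)+Q(u).
\end{equation}
The difference $G-F$ is supported in $P$ and is at most $c\e$ in absolute value. So $G$ is smooth, takes values in $[0,1]$, and satisfies (a). We have
\begin{equation}\label{eq:Gx}
\frac{\p G}{\p x}=-y\bigl(2x+\beta'(x)\rho(y/\e)\phi(u)\bigr).
\end{equation}
This vanishes at $x=0$, which proves (b). The next two lemmas prove (c).

\begin{lemma}
$G$ has no critical points with $x>0$.
\end{lemma}

\begin{proof}
The bracket in \eqref{eq:Gx} is at least $2x+\beta'(x)>0$, so a critical point has $y=0$. There $\nabla_uG=\nabla Q$, so $u=0$. At $(x,0,0)$ we have $\p G/\p y=1-x^2-\beta(x)$. This is negative, because $x^2+\beta(x)$ increases from $c>1$.
\end{proof}

\begin{lemma}
$G$ has exactly two critical points with $x=0$, and they are as described in \textup{(c)}.
\end{lemma}

\begin{proof}
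At $x=0$ we have $\nabla_uG=\nabla Q-cy\rho(y/\e)\nabla\phi$. The first term has length $2|u|$. The second vanishes for $|u|\leqslant r$, and is shorter than $2r$ by \eqref{eq:eps}. So a critical point has $u=0$. For $|u|\leqslant r$ and small $x$,
\begin{equation}\label{eq:near}
G=F(z)+h(y)-x^2y+Q(u),\qquad h(y)=y-cy\rho(y/\e).
\end{equation}
On $(-1,1)$ the even function
\[
(s\rho(s))'=\rho(s)\Bigl(1-\frac{2s^2}{(1-s^2)^2}\Bigr)
\]
equals $1$ at $0$. Both factors have negative derivative on $(0,1)$, and the second changes sign. So the product takes the value $1/c$ exactly once on $(0,1)$, with negative derivative. Hence $h'$ has exactly two zeros $\pm a$, where $0<a<\e$. It is negative between them, and $h''(a)>0>h''(-a)$.

The critical points are therefore $z^s=(0,a,0)$ and $z^u=(0,-a,0)$. By \eqref{eq:near} their Hessians are diagonal. The signs in the directions $(x,y)$ are $(-,+)$ at $z^s$ and $(+,-)$ at $z^u$. As $Q$ has index $k-1$, both points have index $k$. The sign in the direction $x$ shows that $z^s$ is stable and $z^u$ is unstable.
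\end{proof}

To prove (d), interpolate between $g$ and the Euclidean metric of the chart, so that the new metric is Euclidean near $P$ and equals $g$ outside a compact subset of $U$. The field $\p_x$ is still orthogonal to $Y$, so $\nabla G$ is still tangent to $Y$. Near $z^s$ we have $\dot x=-2xy$ with $y>0$, so every trajectory issuing from $z^s$ lies in $Y$. On $K=\{x=0,\ |y|\leqslant r,\ |u|\leqslant r\}$ the flow is
\[
\dot y=h'(y),\qquad \dot u_-=-2u_-,\qquad \dot u_+=2u_+.
\]
Until it leaves $K$, a trajectory from $z^s$ thus has $u_-=0$, $y>-a$ and $h(y)\geqslant h(a)$. If it reaches $\p K$, it first does so with $y=r$ or $|u_+|=r$, and at that moment
\[
G-F(z)\geqslant\min\{r,\ h(a)+r^2\}>r^2/2>h(-a)=G(z^u)-F(z),
\]
because $|h(\pm a)|\leqslant c\e<r^2/2$. It can then never reach $z^u$. So a trajectory from $z^s$ to $z^u$ stays in $K$, which forces $u_+=0$. It is therefore the segment $-a<y<a$ of the $y$-axis, and this segment is indeed such a trajectory. \qed

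\begin{remark}
Replacing $\beta$ by $t\beta$, $t\in[0,1]$, gives the homotopy from $F$ to $G$ described in \cite[Remark 3.3]{BNR}. By the same computations there is one interior critical point for $tc<1$, given by $x^2+t\beta(x)=1$, $y=0$, $u=0$. There is one degenerate boundary critical point for $tc=1$, and there are two boundary critical points for $tc>1$. The cubic model of \cite{BNR} reappears in the Taylor expansion of \eqref{eq:near}; here its term $y^3$ is supplied by the cut-off.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:chart}}\label{ss:chart}

Since $z$ is a saddle, $0<F(z)<1$. We construct the arc, then $x$ and $u$, and finally $y$.

\smallskip
\emph{The arc.} Let $\Delta$ be a small closed ball about $z$ in a Morse chart, so that $L\cap\Delta$ is a cone. The set $L\setminus\Int\Delta$ is a compact manifold with boundary $(L\cap Y)\sqcup(L\cap\p\Delta)$. One of its components meets both parts of the boundary, since $L$ is connected and meets $Y$. Join the two parts by a neatly embedded smooth arc in this component, radial near $\p\Delta$ and orthogonal to $Y$. Orthogonality is possible because $\nabla F$ is tangent to $Y$, so that the normal to $Y$ is tangent to $L$. Continuing along the radius, we get an embedded arc $\gamma\colon[0,1]\to L$ from $Y$ to $z$.

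The radius is a null direction of the non-degenerate quadratic form $F-F(z)$. Complete it to a hyperbolic pair and diagonalize the form on the orthogonal complement. This gives linear coordinates $(s,y,u)$ in which $F=F(z)+sy+Q(u)$ and the radius lies on the positive $s$-axis. With $x=\sqrt{1-s}$, formula \eqref{eq:normal} holds near $z$. Parametrize $\gamma$ so that $\gamma(t)=(t,0,0)$ for $t$ near $[t_0,1]$, where $t_0<1$ is close to $1$.

\smallskip
\emph{The functions $x$ and $u$.} By a partition of unity, extend $x$ from a neighbourhood of $\gamma[t_0,1]$ to a neighbourhood of $\gamma$, so that $x(\gamma(t))=t$ and $x=0$ on $Y$.

Near $\gamma(t_0)$ the functions $(x,F,u)$ are coordinates, because $1-t_0^2\neq0$. Choose a vector field $X$ near $\gamma[0,t_0]$ which equals $\gamma'$ along $\gamma$, is orthogonal to $Y$ along $Y$, and near $\gamma(t_0)$ is the first coordinate field of $(x,F,u)$. Orthogonal projection onto $\ker dF$ preserves these three conditions, so we may also assume $XF=0$. Extend $u$ to a neighbourhood of $\gamma[0,t_0]$ by making it constant on the trajectories of $X$.

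The flow of $X$ preserves $F$ and $u$, so $dF,du_1,\dots,du_{n-1}$ remain independent along $\gamma[0,t_0]$. They annihilate $\gamma'$, whereas $dx(\gamma')=1$. Thus $(x,F,u)$ are local coordinates at each point of $\gamma[0,t_0]$.

\smallskip
\emph{The function $y$.} Near $\gamma[0,t_0]$ we have $0\leqslant x<1$, and we simply solve \eqref{eq:normal} for $y$:
\[
y=\frac{F-F(z)-Q(u)}{1-x^2}.
\]
This agrees with the old $y$ near $\gamma(t_0)$. The map $(x,y,u)$ is now a local diffeomorphism to $\{x\geqslant0\}$ at every point of $\gamma$, and it sends $\gamma(t)$ to $(t,0,0)$. Being injective on the compact set $\gamma$, it is a chart on a neighbourhood of $\gamma$. Finally, at $x=0$ the equations $XF=0$ and $Xu=0$ give $Xy=0$. So along $Y$ the field $\p_x$ is a multiple of $X$, which is orthogonal to $Y$. \qed

\section{Rearrangement and the splitting of cobordisms}\label{s:rear}

\subsection{Sorting the critical points}

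\begin{proposition}\label{prop:sort}
If every component of $\Omega$ meets $Y$, then there is a standard function $G$ such that $\lambda(p)<\lambda(q)$ implies $G(p)<G(q)$.
\end{proposition}

\begin{proof}
Start with the function $G$ of Lemma~\ref{lem:exist} and a gradient-like field $\xi$. It suffices to exchange two consecutive critical points $p,q$ with $G(p)<G(q)$ and $\lambda(p)>\lambda(q)$, since each exchange lowers the number of inversions. Choose regular values $a<G(p)<m<G(q)<b$ such that $[a,b]$ contains no other critical value. In $V=G^{-1}(m)$, let $A$ and $D$ be the sets of points on trajectories coming from $p$ and going to $q$, respectively.

We first make $A$ and $D$ disjoint. By \eqref{eq:model}, each is a sphere in $\p V$ or a neatly embedded hemisphere, possibly empty. The dimensions of their parts in $\p V$ add up to
\[
\bigl(n-1-\lfloor\lambda(p)\rfloor\bigr)+\bigl(\lfloor\lambda(q)\rfloor-1\bigr)<n-1.
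\]
The dimensions of their parts in $\Int V$, if both are non-empty, add up to
\[
\bigl(n-\lceil\lambda(p)\rceil\bigr)+\bigl(\lceil\lambda(q)\rceil-1\bigr)<n.
\]
Apply (T3) in $\p V$ and extend the isotopy over a collar. Then $A\cap D$ is compact in $\Int V$, and we apply (T3) there. This gives an isotopy of $V$ moving $A$ off $D$.

Use the flow of $\xi/\xi G$ to identify a thin slab below $V$ with $V\times[m-\delta,m]$. Parametrize the isotopy by $[m-\delta,m]$, stationary near the ends, and let $Z$ be its generating field, tangent to the levels and to $Y$. The field $\xi+(\xi G)Z$ is gradient-like, and for it $A\cap D=\emptyset$. Call it $\xi$ again.

Choose a smooth $\mu\colon V\to[0,1]$ equal to $0$ near $A$ and to $1$ near $D$. Extend it to $G^{-1}[a,b]$ so that it is constant on trajectories. The trajectories that miss $V$ are those ending at $p$ or starting at $q$; set $\mu=0$ on the former and at $p$, and $\mu=1$ on the latter and at $q$. By \eqref{eq:model}, a trajectory passing close to $p$ either ends at $p$ or meets $V$ close to $A$. So $\mu=0$ near $p$, and likewise $\mu=1$ near $q$. It follows that $\mu$ is smooth.

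Pick $d$ with $G(q)-G(p)<d<G(q)-a$. There is a smooth $\theta\geqslant0$, compactly supported in $(a,b)$, with $\theta'<1$ everywhere and $\theta=d$ near $G(q)$. Put $\widetilde G=G-\mu\,\theta(G)$ on $G^{-1}[a,b]$ and $\widetilde G=G$ elsewhere. The slab is still mapped into $[a,b]$, and
\[
\xi\widetilde G=\bigl(1-\mu\,\theta'(G)\bigr)\,\xi G>0
\]
away from $p$ and $q$. As $\xi$ is tangent to $Y$, neither $\widetilde G$ nor $\widetilde G|_Y$ has new critical points. We have $\widetilde G=G$ near $p$ and $\widetilde G=G-d$ near $q$. So $\widetilde G$ is standard, with the same weights, and $a<\widetilde G(q)<\widetilde G(p)$.
\end{proof}

\subsection{The decomposition}

We now call the ends of the cobordism $(\Sigma,M)$ and $(\Sigma',M')$. The hypothesis in \cite[Theorem 4.18]{BNR} is that none of $\Omega$, $\Sigma$, $\Sigma'$ has a closed component. It implies the hypothesis below, because a component of $\Omega$ missing $Y$ is either closed or bounded by closed components of $\Sigma\cup\Sigma'$.

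\begin{theorem}\label{thm:cob}
Let $(\Omega,Y)$ be a cobordism from $(\Sigma,M)$ to $(\Sigma',M')$ in which every component of $\Omega$ meets $Y$. Then it is a composite
\[
\Omega=\Omega_0\cup\Omega_{1/2}\cup\Omega_1\cup\dots\cup\Omega_{n+1/2}\cup\Omega_{n+1}
\]
of cobordisms $(\Omega_s,Y\cap\Omega_s)$ from $(\Sigma_s,M_s)$ to $(\Sigma_{s+1/2},M_{s+1/2})$, with $\Sigma_0=\Sigma$ and $\Sigma_{n+3/2}=\Sigma'$, such that:
\begin{itemize}
\item $\Omega_0$ is given by ordinary handles of index $0$;
\item $\Omega_{k-1/2}$ is a left product given by left half-handles of index $k$, for $1\leqslant k\leqslant n+1$;
\item $\Omega_k$ is a right product given by right half-handles of index $k$, for $1\leqslant k\leqslant n$;
\item $\Omega_{n+1}$ is given by ordinary handles of index $n+1$, and can in fact be taken to have none.
\end{itemize}
\end{theorem}

\begin{proof}
Take $G$ from Proposition~\ref{prop:sort}. Cut $\Omega$ along regular levels so that $\Omega_s$ contains exactly the critical points of weight $s$. There are none of weight $n+1$.

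Each cutting level has non-empty boundary. Otherwise, as $M$ and $M'$ are non-empty, $G|_Y$ would have a local maximum below that level and a local minimum above it. Their weights would be at least $n$ and at most $\frac12$, contrary to the ordering.

By Lemma~\ref{lem:handle} all the pieces are as required, except that $\Omega_0$ is given by right half-handles of index $0$. It is thus the disjoint union of a trivial cobordism and some half-balls, whose flat faces lie in $Y$. Each half-ball is an ordinary $0$-handle followed by a left half-handle of index $1$. Indeed, gluing $[0,1]\times D^n$ to $D^{n+1}$ along $\{1\}\times D^n$ gives a ball which meets $Y$ in the disk $\{0\}\times D^n$ and has the complementary disk as its top. Keep the $0$-handles in $\Omega_0$ and transfer these left half-handles to the beginning of $\Omega_{1/2}$, which remains a left product.
\end{proof}

\begin{remark}
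Like \cite[Theorem 4.18]{BNR}, Theorem~\ref{thm:cob} makes no claim about the number of half-handles. The longer route through \cite[Theorem 4.10]{BNR} also relates that number to the critical points of a given Morse function. The proof above does not keep track of this.
\end{remark}

\end{document}
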